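\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{Homotopy Invariants that Survive Tracial Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

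\begin{document}

\begin{abstract}
We construct a unital simple AH algebra $A$ with compact extreme tracial boundary which has two properties. First, for all $0<r<s$, the positive elements of $A\otimes\K$ whose rank lies in $[r,s]$ on a given nonempty open set of extreme traces form a space with infinitely many path components. Ouseph and Toms showed that such spaces are contractible for $\js$-stable algebras. Second, families of projections over $A$ which become homotopic in the uniform tracial completion are already equivalent over $A$. Thus $K_*(A)$ embeds in the K-theory of the completion, and we obtain a W$^*$-bundle of hyperfinite II$_1$ factors whose $K_0$ and $K_1$ contain every finitely generated abelian group. The obstruction comes from the Sullivan conjecture.
\end{abstract}
\maketitle

\section{Introduction}

A trace $\tau$ on a C$^*$-algebra $A$ assigns to each positive element $a\in A\otimes\K$ a rank
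\[
d_\tau(a)=\lim_{n\to\infty}\tau(a^{1/n}).
\]
These ranks, which go back to Cuntz (\cite{Cuntz}), are much coarser than the Cuntz class. Indeed, many of the arguments behind the structure theory of simple nuclear C$^*$-algebras begin by discarding everything of small rank, in the expectation that the topology of the algebra is discarded along with it. We show that this expectation can fail completely.

The homotopy groups of equivalence classes of projections were expressed in terms of K-theory by Zhang, Jiang and Hua under various regularity hypotheses (\cite{Zhang}, \cite{Jiang}, \cite{Hua}). Ouseph and Toms proved that non-compact Cuntz classes in unital simple $\js$-stable algebras are contractible (\cite{OT1}), and later that Cuntz classes are path connected in the unital, simple, separable and pure case (\cite{OT2}). The motivation given in \cite{OT1} concerns a larger kind of set. For $V\subseteq\T(A)$ and $0<r<s$, define the \emph{rank window}
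\[
D_V(r,s)=\{a\in(A\otimes\K)_+ \ | \ r\le d_\tau(a)\le s \text{ for all }\tau\in V\}.
\]
Ouseph and Toms suggested that if $\partial_e\T(A)$ is compact, and each of its points has a neighbourhood $V$ for which $D_V(r,s)$ is nonempty and contractible, then a selection argument might produce operators of prescribed rank. They observed that $\js$-stability gives contractibility, and suspected that homotopy theory plays a role in general.

Thiel has since shown that windows are nonempty in every unital simple non-elementary algebra (\cite{Thiel}), and the Toms--Winter conjecture has been proved (\cite{Thiel} with \cite{EHSSTW}; see also \cite{OpenAI}). These results do not determine the homotopy type of the windows, which is our first subject. Our second is the uniform tracial completion $\M$ of $A$, obtained by completing the unit ball in the norm $\|x\|_{2}=\sup_{\tau\in\T(A)}\tau(x^*x)^{1/2}$ (\cite{Ozawa}, \cite{CCEGSTW}). One example serves for both.

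\begin{customthm}{I}\label{main}
There is a unital, simple, separable, infinite-dimensional AH algebra $A$, with $\partial_e\T(A)$ compact, for which the following hold.
\begin{enumerate}[(i)]
\item Let $V\subseteq\partial_e\T(A)$ be nonempty and open, and let $0<r<s\le s'<r+s$. Then $D_V(r,s)$ meets infinitely many path components of $D_V(r,s')$, and some map $S^2\to D_V(r,s)$ is not null-homotopic in $D_V(r,s')$.
\item Let $Z$ be a finite simplicial complex and let $e,f\in C(Z,M_m(A))$ be projections. If $e$ and $f$ are homotopic as maps from $Z$ to the projections of $M_m(\M)$ in the $\|\cdot\|_2$-topology, then they are Murray--von Neumann equivalent in $C(Z,M_m(A))$.
\end{enumerate}
\end{customthm}

Taking $s'=s$, we see that the contractibility hypothesis of \cite{OT1} fails at every extreme trace, for every neighbourhood and every window. The constant $r+s$ is optimal: if $s'>r+s$, then the inclusion $D_V(r,s)\subseteq D_V(r,s')$ is null-homotopic in \emph{every} unital simple non-elementary algebra (Proposition \ref{wide}). On the positive side, windows defined by strict inequalities on compact sets of traces are weakly contractible under uniform property $\Gamma$, with no assumption of comparison (Proposition \ref{gamma}).

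For $A$ as in Theorem \ref{main}, the completion $\M$ is a W$^*$-bundle over $\partial_e\T(A)$ all of whose fibres are the hyperfinite II$_1$ factor (\cite{Ozawa}). Each fibre has $K_0=\mathbb R$ and $K_1=0$, and its unitary group is $\|\cdot\|_2$-contractible (\cite{PT}). The bundle behaves very differently.

\begin{cor}\label{ktheory}
The algebra $A$ of Theorem \ref{main} can be chosen so that the following hold.
\begin{enumerate}[(i)]
\item The inclusion $A\subseteq\M$ is injective on Murray--von Neumann semigroups, on $K_0$ and on $K_1$.
\item Every finitely generated abelian group embeds in $K_1(\M)$, and in the subgroup of $K_0(\M)$ on which all $\tau\in\T(A)$ vanish.
\item The unitary group of $\M$ is not path connected in the $\|\cdot\|_2$-topology.
\end{enumerate}
\end{cor}

The closest earlier work is due to Toms. In \cite{TomsGamma} he uses a Thom--Porteous class to produce projections with equal traces which are inequivalent in a uniform tracial completion, and hence a simple nuclear algebra without uniform property $\Gamma$. In \cite{TomsK1} he uses spin bordism to carry an unstable unitary into a simple algebra, and asks which features of homogeneous algebras can persist in simple ones. Our inductive system is of the same general kind as his, built from Grassmannians and point evaluations along the lines introduced by Villadsen (\cite{Villadsen}). Theorem \ref{main}(ii) preserves all vector bundles over the building blocks at once, including their stable and torsion invariants.

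We end the introduction with a word on the method and its limits. A path in a window can be arbitrarily long, and can replace a little of the rank at each step, so an invariant must be insensitive to any number of small changes. Multiplicity of an irreducible representation has this property: if a finite group acts irreducibly on $\C^n$, then no equivariant change of rank less than $n$ alters the number of copies of $\C^n$. Our algebras carry no such action. However, the Sullivan conjecture (\cite{Miller}, \cite{Lannes}), in a form due to Broto, Levi and Oliver, shows that the tautological bundle over a large Grassmannian behaves $p$-adically as though they did. The argument gives no bound on the dimension growth of $A$. We also leave undecided the borderline case $s'=r+s$, and we do not obtain a necessary and sufficient condition for windows to be contractible.

\section{Preliminaries}

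Traces are tracial states, and are extended to $M_m(A)$ and $A\otimes\K$ without normalization. We write $\precsim$ for Cuntz subequivalence and recall that $\|a-b\|<\varepsilon$ implies $(a-\varepsilon)_+\precsim b$ (\cite[Lemma 2.2]{KR}). The rank $d_\tau(a)$ respects $\precsim$, is lower semicontinuous in $\tau$, and is the supremum of the ranks of the elements $(a-\varepsilon)_+$. It is therefore jointly lower semicontinuous in $(a,\tau)$. This has the following consequence.

\begin{lem}\label{dini}
Let $A$ be unital, let $Z$ and $K\subseteq\T(A)$ be compact, and let $a:Z\to(A\otimes\K)_+$ be continuous. If $d_\tau(a_z)>r$ on $Z\times K$, then there is $\varepsilon>0$ such that $d_\tau((a_z-\varepsilon)_+)>r$ on $Z\times K$.
\end{lem}

\begin{proof}
The sets $\{(z,\tau) \ | \ d_\tau((a_z-\varepsilon)_+)>r\}$ are open, increase as $\varepsilon$ decreases, and cover $Z\times K$.
\end{proof}

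The next two propositions mark out the range in which Theorem \ref{main}(i) can hold.

\begin{prop}\label{wide}
Let $A$ be unital, simple and non-elementary, let $\varnothing\ne V\subseteq\T(A)$, and let $0<r<s$. If $s'>r+s$, then the inclusion $D_V(r,s)\subseteq D_V(r,s')$ is null-homotopic.
\end{prop}

\begin{proof}
By \cite[Theorem A]{Thiel}, some $c\in(A\otimes\K)_+$ satisfies $r<d_\tau(c)<s'-s$ for all $\tau\in\T(A)$. Conjugation by a strongly continuous path of isometries deforms $a$ to $a\oplus0\in M_2(A\otimes\K)\cong A\otimes\K$, continuously in $a$ and without changing ranks. Follow this by $a\oplus tc$ and then by $(1-t)a\oplus c$, for $t\in[0,1]$. The ranks which occur are $d_\tau(a)$, $d_\tau(a)+d_\tau(c)$ and $d_\tau(c)$, and these lie in $[r,s']$ for $\tau\in V$.
\end{proof}

Let $A$ be unital and separable with $\T(A)\neq\varnothing$, and let $A^\omega$ be its uniform tracial ultrapower. Recall that $A$ has \emph{uniform property $\Gamma$} if for each $n$ there are projections $e_1,\dots,e_n\in A^\omega\cap A'$ with sum $1$ such that $\tau(ae_i)=\tau(a)/n$ for all $a\in A$ and all limit traces $\tau$ (\cite{CETW}). The proof below is a tracial version of the last of the three homotopies in \cite{OT1}.

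\begin{prop}\label{gamma}
Suppose that $A$ has uniform property $\Gamma$, and let $K\subseteq\T(A)$ be compact. For $0<r<s$, every map from a nonempty compact Hausdorff space $Z$ to
\[
D=\{a\in(A\otimes\K)_+ \ | \ r<d_\tau(a)<s\text{ for all }\tau\in K\}
\]
is null-homotopic.
\end{prop}

\begin{proof}
Let $a:Z\to D$ be continuous and set $P_t=1_m+(1-t)(1-1_m)$, where $1_m$ is the unit of $M_m(A)$. For large $m$, Lemma \ref{dini} shows that $P_ta_zP_t\in D$ for all $z$ and $t\in[0,1]$. So we may assume that $a_z\in M_m(A)$. Choose $\delta>0$ with $d_\tau((a_z-2\delta)_+)>r$ on $Z\times K$.

Let $f^\pm:[0,\infty)\to[0,1]$ be continuous and nondecreasing, with $f^+(0)=0$, $f^+=1$ on $[\delta,\infty)$, $f^-=0$ on $[0,\delta]$ and $f^-=1$ on $[2\delta,\infty)$. Then
\begin{equation}\label{sandwich}
\tau(f^-(y))\le d_\tau((y-\delta)_+)\le\tau(f^+(y))
\end{equation}
for positive $y$. By compactness there is $n$ such that
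\[
r<\tfrac{n-1}{n}\,\tau(f^-(a_z))\quad\text{and}\quad\tfrac{n+1}{n}\,\tau(f^+(a_z))<s\qquad\text{on }Z\times K.
\]
Take $e_1,\dots,e_n$ as in the definition of property $\Gamma$, and represent them by sequences of positive elements $e_i^{(k)}\in A$ with $\sum_ie_i^{(k)}=1$. Set $\chi_i(t)=\min\{1,(nt-i+1)_+\}$ and $g_t^{(k)}=\sum_i\chi_i(t)e_i^{(k)}$. Fix a value $c$ of the map $a$ and put
\[
h^{(k)}_t(z)=\big(a_z^{1/2}(1-g_t^{(k)})a_z^{1/2}-\delta\big)_+\oplus\big(c^{1/2}g_t^{(k)}c^{1/2}-\delta\big)_+ .
\]
The map $h_0^{(k)}=(a-\delta)_+$ is homotopic to $a$ in $D$, and $h^{(k)}_1$ is constant. It remains to find one $k$ for which $h^{(k)}$ takes values in $D$.

If there is none, choose $(z_k,t_k,\tau_k)\in Z\times[0,1]\times K$ with $d_{\tau_k}(h^{(k)}_{t_k}(z_k))\notin(r,s)$, and let $(z,t,\tau)$ be the limit along $\omega$. Apply \eqref{sandwich} to both summands of $h^{(k)}_{t_k}(z_k)$. The resulting lower and upper bounds converge along $\omega$ to
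\[
\frac1n\sum_{i=1}^n\Big(\tau\big(f^\pm((1-\chi_i(t))a_z)\big)+\tau\big(f^\pm(\chi_i(t)c)\big)\Big).
\]
Of the $2n$ numbers $\chi_i(t)$ and $1-\chi_i(t)$, at least $n-1$ equal $1$ and at most $n+1$ are nonzero. Both limits therefore lie in $(r,s)$, a contradiction.
\end{proof}

We now turn to homotopy theory. For a prime $p$, write $Y\to Y^\wedge_p$ for the Bousfield--Kan completion (\cite{BK}). It is functorial and turns mod $p$ homology equivalences into weak equivalences. If $Y$ has finite mod $p$ homology in each degree, then $Y^\wedge_p$ is the limit of a tower of fibrations whose terms have finitely many components and finite homotopy groups. We use three further results.

\begin{thm}\label{quoted}
\begin{enumerate}[(a)]
\item {\rm(Sullivan, \cite[\S3]{Sullivan})} Let $Z$ be a finite complex and let $Y$ be simply connected with finitely generated homotopy groups. Two maps $Z\to Y$ which become homotopic in $Y^\wedge_p$ for every $p$ are homotopic.
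\item {\rm(Dwyer--Zabrodsky, \cite{DZ}; see \cite[\S3]{JMO} for this form)} Let $G$ be a finite $p$-group and let $L$ be a compact connected Lie group. The homomorphisms $C_L(\rho)\times G\to L$, $(c,g)\mapsto c\rho(g)$, induce a weak equivalence
\[
\coprod_{[\rho]}BC_L(\rho)^\wedge_p\longrightarrow\Map(BG,BL^\wedge_p),
\]
where $[\rho]$ runs over the conjugacy classes of homomorphisms $G\to L$ and $C_L(\rho)$ is the centralizer of the image.
\item {\rm(Broto--Levi--Oliver, \cite[Proposition 4.2]{BLO})} Let $G$ be a finite $p$-group and let $F$ be a diagram of spaces over a finite poset. Suppose that $\Map(BG_0,F(S))$ is $p$-complete and has finite mod $p$ cohomology in each degree, for every object $S$ and every subgroup $G_0\le G$. Then the natural map
\[
\big(\hocolim\Map(BG,F)\big)^\wedge_p\longrightarrow\Map\big(BG,(\hocolim F)^\wedge_p\big)
\]
is a weak equivalence.
\end{enumerate}
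\end{thm}

Part (c) is stated in \cite{BLO} for finite categories over which higher limits vanish above a fixed degree. Finite posets have this property.

Fix a separable infinite-dimensional Hilbert space $H$. For positive integers $R$ and $j$, give the set
\[
E(R,j)=\{b\in B(H) \ | \ 0\le b\le1,\ \rank b<R,\ \rank(b-b^2)<j\}
\]
the norm topology. It contains the space $E(R,1)\simeq\coprod_{k<R}BU(k)$ of projections of rank less than $R$. A complex vector bundle of rank less than $R$ over a finite complex $Z$ thus has a classifying map $Z\to E(R,j)$. Call two such bundles \emph{$(R,j;p)$-distinct} if their classifying maps are not homotopic in $E(R,j)^\wedge_p$.

An \emph{$(R,j)$-section} is a continuous endomorphism of a Hermitian vector bundle over $Z$ which satisfies, at each point, the three conditions defining $E(R,j)$. If two projections are joined by a path of $(R,j)$-sections, then their ranges are not $(R,j;p)$-distinct for any $p$. To see this, embed the ambient bundle in $Z\times H$.

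The next lemma supplies distinct bundles when $j=1$.

\begin{lem}\label{start}
Two non-isomorphic bundles of rank less than $R$ over a finite complex are $(R,1;p)$-distinct for some $p$. If $R\ge2$, then the zero bundle, the trivial line bundle and the Hopf bundle over $S^2$ are pairwise $(R,1;p)$-distinct for every $p$.
\end{lem}

\begin{proof}
Completion preserves components, so the first statement follows from Theorem \ref{quoted}(a) with $Y=BU(k)$. The second holds because the rank and the mod $p$ first Chern class factor through the completion.
\end{proof}

Write $\Gr(n,M)$ for the Grassmannian of $n$-planes in $\C^M$, where $M>n$, and $\gamma$ for its tautological bundle. The following proposition is the heart of the paper. It says that tensoring with $\gamma$ makes a distinction $n$ times more robust.

\begin{prop}\label{trap}
Let $n$ be a power of the prime $p$, and let $\xi$ and $\eta$ be $(R,j;p)$-distinct bundles over a finite complex $Z$. For all sufficiently large $M$, the bundles $\xi\boxtimes\gamma$ and $\eta\boxtimes\gamma$ over $Z\times\Gr(n,M)$ are $(nR,nj;p)$-distinct.
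\end{prop}

\begin{proof}
Put $E=E(nR,nj)$. We first decompose $E$ according to spectral gaps. For $b\in E$, let $\lambda_1(b)\ge\lambda_2(b)\ge\cdots$ be its eigenvalues, and set $\lambda_0(b)=1$. For $0\le k<nR$, let
\[
O_k=\{b\in E \ | \ \lambda_k(b)>\lambda_{k+1}(b)\}.
\]
On this open set, the spectral projection $q_k(b)$ belonging to the $k$ largest eigenvalues is continuous. We have
\[
b=\sum_k\big(\lambda_k(b)-\lambda_{k+1}(b)\big)q_k(b),
\]
and the coefficients sum to $1$. In particular, the $O_k$ cover $E$. If $T=\{k \ | \ b\in O_k\}$, then $\rank b=\max T$ and $\rank(b-b^2)=\max T-\min T$. So every convex combination of the $q_k(b)$ with $k\in T$ lies in $E$.

Consider the finite poset of nonempty sets $S=\{k_0<\dots<k_d\}$ for which $O_S=\bigcap_{k\in S}O_k$ is nonempty. The straight line from $b$ to $|S|^{-1}\sum_{k\in S}q_k(b)$ deformation retracts $O_S$ onto a copy of the space of flags in $H$ of dimensions $k_0,\dots,k_d$. Hence
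\[
O_S\simeq BL_S,\qquad L_S=U(k_0)\times U(k_1-k_0)\times\dots\times U(k_d-k_{d-1}).
\]
The map $\hocolim_SO_S\to E$ is a homotopy equivalence (\cite[\S4]{Segal}). In particular, $E$ has finite mod $p$ homology in each degree.

Next, choose a finite $p$-group $G$ with an irreducible unitary representation $W$ of dimension $n$. A direct power of the Heisenberg group over $\mathbb F_p$ will do. Let $\widetilde E$ and $\widetilde O_S$ be the analogues of $E$ and $O_S$ on the $G$-Hilbert space $\widetilde H=\ell^2(G)\otimes H$. The retractions above are equivariant, so the fixed set $\widetilde O_S^{\,G}$ is homotopy equivalent to the space of $G$-invariant flags of type $S$. The components of this space are indexed by the conjugacy classes of homomorphisms $\rho:G\to L_S$. The component of $\rho$ is the quotient of the contractible space of equivariant isometries $\rho\to\widetilde H$ by the free action of $C_{L_S}(\rho)$, and so is a model for $BC_{L_S}(\rho)$.

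Use a partition of unity to choose a strongly continuous fibrewise isometry $\iota$ from $EG\times_G\widetilde H$ into $BG\times H$, and define
\[
\theta:\widetilde E^G\to\Map(BG,E),\qquad\theta(b)(y)=\iota_yb\,\iota_y^*.
\]
This sends $\widetilde O_S^{\,G}$ into $\Map(BG,O_S)$, where it agrees up to homotopy with the map of Theorem \ref{quoted}(b). The centralizers are products of unitary groups, so
\[
\widetilde O_S^{\,G}\longrightarrow\Map\big(BG,(O_S)^\wedge_p\big)
\]
is a mod $p$ homology equivalence, natural in $S$. Theorem \ref{quoted}(b), applied to the subgroups of $G$, also verifies the hypothesis of Theorem \ref{quoted}(c) for $F(S)=(O_S)^\wedge_p$. Since $\widetilde E^G\simeq\hocolim_S\widetilde O_S^{\,G}$, we conclude that $\theta$ induces a weak equivalence
\begin{equation}\label{sullivan}
(\widetilde E^G)^\wedge_p\ \simeq\ \Map(BG,E^\wedge_p).
\end{equation}

Identify the $W$-isotypic part of $\widetilde H$ with $W\otimes H$. By Schur's lemma, each $b\in\widetilde E^G$ acts there as $1_W\otimes\mu(b)$. Since
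\[
n\rank\mu(b)\le\rank b\quad\text{and}\quad n\rank(\mu(b)-\mu(b)^2)\le\rank(b-b^2),
\]
this defines a continuous map $\mu:\widetilde E^G\to E(R,j)$. Let $c_\xi$ and $c_\eta$ classify $\xi$ and $\eta$. The maps $1_W\otimes c_\xi$ and $1_W\otimes c_\eta$ are not homotopic in $(\widetilde E^G)^\wedge_p$, because $\mu$ carries them back to $c_\xi$ and $c_\eta$. By \eqref{sullivan}, their images under $\theta$ give non-homotopic maps $Z\times BG\to E^\wedge_p$. These images classify $\xi\boxtimes\omega$ and $\eta\boxtimes\omega$, where $\omega=EG\times_GW$.

Finally, we pass to a finite skeleton. Give $BG$ finite skeleta $B_t$, and write $E^\wedge_p=\lim_tE_t$, where each $E_t$ has finitely many components and finite homotopy groups. Then $\Map(Z\times BG,E^\wedge_p)$ is the limit of the tower of fibrations $\Map(Z\times B_t,E_t)$. The terms have finite fundamental groups, so no $\lim^1$ term arises and $\pi_0$ commutes with the limit. Thus $\xi\boxtimes\omega$ and $\eta\boxtimes\omega$ are $(nR,nj;p)$-distinct over $Z\times B_t$ for some $t$. For all large $M$, the bundle $\omega|_{B_t}$ is pulled back from $\gamma$ along a map $B_t\to\Gr(n,M)$. The proposition follows.
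\end{proof}

\section{Proof of the Main Theorem}

For convenience we repeat the statement.

\begin{customthm}{I}
There is a unital, simple, separable, infinite-dimensional AH algebra $A$, with $\partial_e\T(A)$ compact, for which the following hold.
\begin{enumerate}[(i)]
\item Let $V\subseteq\partial_e\T(A)$ be nonempty and open, and let $0<r<s\le s'<r+s$. Then $D_V(r,s)$ meets infinitely many path components of $D_V(r,s')$, and some map $S^2\to D_V(r,s)$ is not null-homotopic in $D_V(r,s')$.
\item Let $Z$ be a finite simplicial complex and let $e,f\in C(Z,M_m(A))$ be projections. If $e$ and $f$ are homotopic as maps from $Z$ to the projections of $M_m(\M)$ in the $\|\cdot\|_2$-topology, then they are Murray--von Neumann equivalent in $C(Z,M_m(A))$.
\end{enumerate}
\end{customthm}

\begin{proof}
The algebra is the limit of the section algebras $A_l$ of bundles $\End Q_l$, where $Q_l$ is a Hermitian bundle of constant rank $N_l$ over a finite complex $X_l$. We build the system, identify its traces, and then establish (i) and (ii).

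\subsection{The Inductive System}

At each stage $i\ge1$ we will record finitely many \emph{tests}. A test is a pair of $(R,j;p)$-distinct bundles $\xi,\eta$ over some finite complex, together with the numbers $R$, $j$ and $p$. Each later stage $l$ will contribute a Grassmannian $Y_{l,p}=\Gr(n_{l,p},M_l)$ with tautological bundle $\gamma_{l,p}$. Given $i<l$ and $p$, we abbreviate
\[
Y=\prod_{k=i+1}^lY_{k,p},\qquad\Lambda=\gamma_{i+1,p}\boxtimes\dots\boxtimes\gamma_{l,p},\qquad n=\prod_{k=i+1}^ln_{k,p}=\rank\Lambda .
\]
We will arrange that for every test recorded at stage $i$ and every $l>i$,
\begin{equation}\label{pass}
\xi\boxtimes\Lambda\ \text{ and }\ \eta\boxtimes\Lambda\ \text{ are $(nR,nj;p)$-distinct.}
\end{equation}

Fix a sequence $(\rho_l)_{l\text{ even}}$ in which every positive rational occurs infinitely often. Start with $X_0$ a point and $Q_0=\C$. Given the stages before $l$, proceed as follows.

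\begin{enumerate}[(1)]
\item Choose a nonempty finite set $F_l\subseteq X_{l-1}$ whose projection to $X_k$ is $1/l$-dense for each $k<l$. Put $\varepsilon_l=2^{-l}/N_{l-1}$.

\item Let $P_l$ consist of $2$ and the primes of all earlier tests. For $p\in P_l$ choose a power $n_{l,p}$ of $p$ so that, with $n_l=\max_pn_{l,p}$,
\[
n_{l,p}\ge(1-\varepsilon_l)(n_l+|F_l|)\qquad\text{for all }p\in P_l.
\]
This is possible by Dirichlet's theorem on simultaneous approximation. Indeed, there are arbitrarily large $T$ for which all the numbers $T/\log p$ are as close to integers as we like. Set $N_l=N_{l-1}(n_l+|F_l|)$.

\item By Proposition \ref{trap}, choose $M_l>n_l$ so large that \eqref{pass} holds at $l$ for each of the finitely many earlier tests. Let $Y_l=\coprod_{p\in P_l}Y_{l,p}$. Let $W_l$ be the rank $n_l$ bundle over $Y_l$ which equals $\gamma_{l,p}\oplus\C^{n_l-n_{l,p}}$ on $Y_{l,p}$.

\item Choose a connected finite complex $Z_l$. For odd $l$, let $Z_l$ run through all connected finite simplicial complexes. For even $l$, let $u_l$ be the least prime with $u_l\ge\rho_lN_l$, and let $Z_l$ be a Grassmannian of $u_l$-planes. By Lemma \ref{start} and Proposition \ref{trap}, we may take it so large that the three bundles
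\begin{equation}\label{three}
0,\qquad\C\boxtimes\gamma,\qquad L\boxtimes\gamma
\end{equation}
over $S^2\times Z_l$ are pairwise $(lu_l,u_l;u_l)$-distinct, where $L$ is the Hopf bundle. Record these three pairs as tests.

\item Set $X_l=X_{l-1}\times Y_l\times Z_l$ and
\[
Q_l=(Q_{l-1}\boxtimes W_l)\oplus\bigoplus_{x'\in F_l}(Q_{l-1})_{x'},
\]
the last summands being trivial bundles. Define $\varphi_l:A_{l-1}\to A_l$ by
\[
\varphi_l(a)(x,y,z)=(a(x)\otimes1_{(W_l)_y})\oplus\bigoplus_{x'\in F_l}a(x').
\]
\end{enumerate}

We write $\varphi_{i,l}:A_i\to A_l$ for the composite maps, and record one further family of tests. For each $k$, $m$ and finite simplicial complex $Z$, there are countably many equivalence classes of projections in $C(Z,M_m(A_k))$. A diagonal enumeration lets us treat each pair $e,f$ of such classes at some stage $i\ge k$ with $2^{i-1}>m$, while treating only finitely many pairs at each stage. If $\varphi_{k,i}(e)$ and $\varphi_{k,i}(f)$ are inequivalent, then their ranges are non-isomorphic bundles over $Z\times X_i$. By Lemma \ref{start} they are
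\begin{equation}\label{pairtest}
(2mN_i+1,\,1;\,p)\text{-distinct}
\end{equation}
for some $p$, and we record this as a test at stage $i$.

Let $A=\lim(A_l,\varphi_l)$. The connecting maps are unital and injective, and $N_l\to\infty$. If $0\ne a\in A_k$, then by (1) the section $\varphi_{k,l}(a)$ vanishes nowhere for large $l$, and so is full. Hence $A$ is simple.

Put $\sigma_i=\sum_{k>i}\varepsilon_k$, so that $\sigma_i\le2^{-i}/N_i$. For $1\le i<l$ and $p\in P_{i+1}$, step (2) gives
\begin{equation}\label{size}
n\ge(1-\sigma_i)\frac{N_l}{N_i}\ge\frac{N_l}{2N_i}.
\end{equation}
Regard $X_i\times Y$ as a subset of $X_l$ by fixing points in $Z_{i+1},\dots,Z_l$. Over this subset,
\begin{equation}\label{split}
\varphi_{i,l}(a)=(a\otimes1_\Lambda)\oplus a',
\end{equation}
where each value of $a'$ is a direct sum of $N_l/N_i-n\le\sigma_iN_l/N_i$ values of $a$.

\subsection{The Traces}

Let $X=\varprojlim X_l$. For $x=(x_l)\in X$, let $\tr_{x,l}$ be the normalized trace on the fibre of $A_l$ at $x_l$. The trace $\tr_{x,l}\circ\varphi_l$ is a convex combination of $\tr_{x,l-1}$ and a second trace, the weight of the latter being at most $\varepsilon_l$. The $\tr_{x,l}$ therefore converge to a trace $\tau_x$ on $A$ which depends continuously on $x$, and
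\begin{equation}\label{trace}
\tau_x|_{A_l}=(1-w_l)\tr_{x,l}+w_l\tau'
\end{equation}
for some trace $\tau'$ on $A_l$ and some $w_l\in[0,\sigma_l]$. In particular,
\begin{equation}\label{ranks}
\left|d_{\tau_x}(a)-\frac{\rank a(x_l)}{N_l}\right|\le m\sigma_l\qquad\text{for }a\in M_m(A_l)_+.
\end{equation}

The map $\Phi(\nu)=\int\tau_x\,d\nu(x)$ from probability measures on $X$ to $\T(A)$ is continuous and affine. Every trace on $A_l$ has the form $\int\tr_{x,l}\,d\nu(x)$, so \eqref{trace} shows that the range of $\Phi$ is dense. Being compact, it is all of $\T(A)$. For $g\in C(X_k)$, let $g_l$ be the corresponding central element of $A_l$ for $l\ge k$. Then $\Phi(\nu)(g_l)\to\int g\,d\nu$ by \eqref{trace}, so $\Phi$ is injective. Thus $x\mapsto\tau_x$ identifies $X$ with $\partial_e\T(A)$, which is compact.

\subsection{The First Obstruction}

Let $V$, $r$, $s$ and $s'$ be as in (i), and fix $\bar x\in V$. Choose a rational $\rho$ and $\delta>0$ with
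\[
s'-r+3\delta<\rho<s .
\]
As $i\to\infty$ through the even indices with $\rho_i=\rho$, the prime number theorem gives $u_i/N_i\to\rho$. Hence $\beta_i:=(1-\sigma_i)u_i/N_i\to\rho$. Discarding finitely many of these indices, we obtain an infinite set $I$ such that for each $i\in I$:
\begin{itemize}
\item the compact set $K_i=\{x\in X \ | \ x_{i-1}=\bar x_{i-1}\}$ lies in $V$;
\item $u_i<sN_i$ and $1/N_i<s-r$;
\item $s'-r+3\delta<\beta_i$, \ $s'+\delta<i\beta_i$ \ and \ $s\sigma_i<\beta_i$.
\end{itemize}
For $i\in I$, fix $y\in Y_i$ and identify $Z_i$ with $\{\bar x_{i-1}\}\times\{y\}\times Z_i\subseteq X_i$.

\medskip
\noindent\emph{Claim.} Let $i\in I$, and let $e$ and $f$ be continuous maps from $S^2$ to the projections of a matrix algebra over $A_i$, each of constant rank in $(rN_i,sN_i)$. Suppose that their ranges over $S^2\times Z_i$ are isomorphic to $\xi\oplus\C^c$ and $\eta\oplus\C^{c'}$, where $\xi$ and $\eta$ are two different bundles from \eqref{three}. Then $e$ and $f$ are not homotopic in $D_V(r,s')$.
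\medskip

Suppose that $h:S^2\times[0,1]\to D_V(r,s')$ is such a homotopy. By Lemma \ref{dini}, there is $\varepsilon\in(0,1)$ such that $d_{\tau_x}((h-\varepsilon)_+)>r-\delta$ for all $x\in K_i$ and all values of the parameters. After reparametrizing $h$, a partition of unity gives $m$, $l>i$ and a map
\[
a:S^2\times[0,1]\to M_m(A_l)_+,\qquad\|a-h\|<\varepsilon/4,
\]
with endpoints $\varphi_{i,l}(e)$ and $\varphi_{i,l}(f)$. Increasing $l$, we may assume that $m\sigma_l<\delta$.

Let $g:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\varepsilon/4]$ and equal to $1$ on $[\varepsilon/2,\infty)$. Then $b=g(a)$ has the same endpoints as $a$. Moreover,
\[
b\precsim(a-\varepsilon/4)_+\precsim h\qquad\text{and}\qquad(h-\varepsilon)_+\precsim(a-3\varepsilon/4)_+ ,
\]
and $b$ acts as the identity on $(a-3\varepsilon/4)_+$. By \eqref{ranks}, at every point of $X_l$ lying over $\bar x_{i-1}$ we have
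\[
\rank b\le(s'+\delta)N_l\qquad\text{and}\qquad\dim\ker(1-b)\ge(r-2\delta)N_l .
\]

Take $p=u_i$, and let $Y$, $\Lambda$ and $n$ be as above. By \eqref{size} we have $nu_i\ge\beta_iN_l$, whence
\[
\rank b<n\,iu_i\qquad\text{and}\qquad\rank(b-b^2)\le(s'-r+3\delta)N_l<nu_i .
\]
So $b$ restricts to a path of $(niu_i,nu_i)$-sections over $S^2\times Z_i\times Y$.

By \eqref{split}, this path starts at $(e\otimes1_\Lambda)\oplus e'$, where $\rank e'\le s\sigma_iN_l<nu_i$. We can therefore scale $e'$ down to zero through $(niu_i,nu_i)$-sections. What remains is a projection onto a copy of $(\xi\boxtimes\Lambda)\oplus\Lambda^{\oplus c}$. Each copy of $\Lambda$ has rank $n<nu_i$, so these copies can be scaled down to zero one after another. Doing the same at the other end, we join projections onto $\xi\boxtimes\Lambda$ and $\eta\boxtimes\Lambda$ by a path of $(niu_i,nu_i)$-sections. This contradicts \eqref{pass} and proves the claim.

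\medskip
For $i\in I$, choose an integer $c_i\ge0$ with $rN_i<u_i+c_i<sN_i$. Every vector bundle over $S^2\times X_i$ embeds in a large enough multiple of $Q_i$. So there are a projection $q_i$ in a matrix algebra over $A_i$, and a family $e_i$ of such projections parametrized by $S^2$, whose ranges are pulled back from $\gamma\oplus\C^{c_i}$ and $(L\boxtimes\gamma)\oplus\C^{c_i}$ respectively. They have rank $(u_i+c_i)/N_i$ at every trace, and so lie in $D_V(r,s)$.

If $k<i$ are in $I$, then the range of $\varphi_{k,i}(q_k)$ is trivial over $Z_i$. The claim, applied to constant families, shows that $q_k$ and $q_i$ lie in different path components of $D_V(r,s')$. If $e_i$ were null-homotopic in $D_V(r,s')$, it would be homotopic to the constant family at one of its values. That family has range $(\C\boxtimes\gamma)\oplus\C^{c_i}$ over $S^2\times Z_i$, so the claim rules this out too. This proves (i).

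\subsection{The Second Obstruction}

Let $e$ and $f$ be as in (ii), and let $P:Z\times[0,1]\to M_m(\M)$ be a $\|\cdot\|_2$-continuous homotopy of projections between them. Suppose that $e$ and $f$ are inequivalent. Projections which are close in norm are homotopic and equivalent, so we may assume that $e,f\in C(Z,M_m(A_k))$ for some $k$. Their images are inequivalent at every stage. Hence a test \eqref{pairtest} was recorded for them at some stage $i$ with $2^{i-1}>m$. Regard $e$ and $f$ as elements of $C(Z,M_m(A_i))$, with ranges $\xi$ and $\eta$, and let $p$ be the prime of the test.

Choose $\delta>0$ with $730\,\delta^2N_i<1$. The positive contractions in $\bigcup_lM_m(A_l)$ are $\|\cdot\|_2$-dense among those of $M_m(\M)$. After reparametrizing $P$, a partition of unity therefore gives $l>i$ and a norm-continuous family $a$ of positive contractions in $M_m(A_l)$, with endpoints $\varphi_{i,l}(e)$ and $\varphi_{i,l}(f)$, such that $\|a-P\|_2<\delta$. Then $\|a-a^2\|_2\le3\delta$. By \eqref{trace} we have $\tr_{x,l}\le2\tau_x|_{A_l}$, so at each point of $X_l$ the eigenvalues $\lambda$ of $a$ satisfy
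\[
\sum_\lambda(\lambda-\lambda^2)^2\le18\,\delta^2N_l .
\]
An eigenvalue in $(1/3,2/3)$ contributes at least $4/81$ to this sum. By \eqref{size}, the number of such eigenvalues is at most
\[
365\,\delta^2N_l<\frac{N_l}{2N_i}\le n .
\]

Let $g:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,1/3]$ and equal to $1$ on $[2/3,1]$. Put $b=g(a)$ and $R=2mN_i+1$. Then $\rank(b-b^2)<n$ and $\rank b\le mN_l<nR$. So $b$ restricts to a path of $(nR,n)$-sections over $Z\times X_i\times Y$.

By \eqref{split}, its endpoints are $(e\otimes1_\Lambda)\oplus e'$ and $(f\otimes1_\Lambda)\oplus f'$, where $e'$ and $f'$ have rank at most
\[
m\sigma_iN_l\le m\,2^{-i}\frac{N_l}{N_i}\le m\,2^{1-i}n<n .
\]
Scaling $e'$ and $f'$ down to zero, we join projections onto $\xi\boxtimes\Lambda$ and $\eta\boxtimes\Lambda$ through $(nR,n)$-sections. This contradicts \eqref{pass} and proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ktheory}]
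(i) Equivalent projections in $C(Z,M_m(\M))$ are homotopic in norm, and hence in $\|\cdot\|_2$, once $m$ is doubled. By Theorem \ref{main}(ii), the unital inclusion $C(Z,A)\subseteq C(Z,\M)$ is injective on Murray--von Neumann semigroups. Two projections have the same $K_0$-class exactly when they become equivalent after adding some $1_k$, so the inclusion is also injective on $K_0$. Taking $Z$ to be a point and then a circle gives (i).

(ii) Identify $K_*(A_l)$ with $K^*(X_l)$. For $v\in K^*(X_{l-1})$, the restriction of $(\varphi_l)_*(v)$ to a slice $X_{l-1}\times Y_{l,2}$ is $v\boxtimes[\gamma_{l,2}]$ plus a class pulled back from $X_{l-1}$. The K\"unneth formula gives
\[
K^*(X_{l-1}\times Y_{l,2})=K^*(X_{l-1})\otimes K^0(Y_{l,2}).
\]
Applying $c_1:K^0(Y_{l,2})\to H^2(Y_{l,2};\mathbb Z)\cong\mathbb Z$ to the second factor recovers $\pm v$. Hence the connecting maps are injective on K-theory, and by (i) each $K^*(Z_l)$ embeds in $K_*(\M)$. Classes in $\widetilde K^0(Z_l)$ have rank zero, so every trace of $A$ vanishes on them. Every finitely generated abelian group occurs both as $\widetilde K^0$ and as $K^1$ of a wedge of spheres and Moore spaces, and these wedges appear among the $Z_l$.

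(iii) Choose $l$ with $Z_l=S^1$, and let $u\in A_l$ be the central unitary given by this coordinate. Its class restricts to $N_l$ times a generator of $K^1(S^1)$, so $[u]\neq0$ in $K_1(A)$. The suspension isomorphism represents $[u]$ by a loop of projections in $M_2(A)$, and the usual formula for that loop is $\|\cdot\|_2$-continuous in $u$. A $\|\cdot\|_2$-continuous path of unitaries in $\M$ from $u$ to $1$ would therefore deform the loop to a constant one. Theorem \ref{main}(ii) would then give $[u]=0$, a contradiction.
\end{proof}

\begin{remark}
{\rm The algebra $A$ also shows that $\js$-stability cannot simply be removed from the contractibility theorem for Cuntz classes in $A\otimes\K$, as was expected in \cite{OT1}. Let $e_i$ be one of the spheres constructed above. For large $l$, choose a positive element $c$ in a matrix algebra over $A_l$ with spectrum $[0,1]$ and pointwise rank at most one. The values of $e_i\oplus c$ all lie in one Cuntz class, which is non-compact because $0$ is not isolated in the spectrum (\cite{BC}). This class is contained in $D_V(r,s)$, where $e_i\oplus c$ is homotopic to $e_i$. It therefore has nonzero $\pi_2$.}
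\end{remark}

\end{document}
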